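# Minimum-Subpacketization Coded Caching for MISO Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a cache-aided network with $K$ users, coded caching gain $t$ and multiplexing gain $\alpha$, one-shot linear delivery can serve $t+\alpha$ users at a time. The cyclic caching scheme of Salehi et al. does so with $K(t+\alpha)/\gcd(K,t,\alpha)^2$ subpackets per file, provided that $t\le\alpha$. We replace the denominator by $\gcd\big(K(t+\alpha),\,t(t+\alpha),\,K(K-t)\big)$, saving a factor of up to $t(t+\alpha)$, and show that the resulting value is the exact minimum over all multi-antenna placement delivery arrays. This holds for every $K\ge t+\alpha$ if $\alpha=t$ or $\alpha\ge3t$, and for all $K$ above an explicit threshold if $t<\alpha<3t$. The threshold cannot be dropped in general. We also remove the restriction $t\le\alpha$: for all fixed $t$ and $\alpha$, the minimum subpacketization is $\Theta(K^{\lceil t/\alpha\rceil})$.

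## I. Introduction

Coded caching [1] uses the memory of the receivers to cancel interference. If the caches together hold $t$ copies of the library, a server with $L$ antennas can reach $t+L$ degrees of freedom (DoF). To do so, it must cut every file into subpackets. Their number, the *subpacketization*, sets the smallest usable file size and the number of beamformer design problems to be solved. This paper asks how small it can be when no DoF is given up.

### A. Prior Work

*1) Single- and multi-antenna coded caching:* The single-antenna scheme of [1] has DoF $t+1$ and subpacketization $\binom Kt$, which is minimal among placement delivery arrays with that DoF [2]. With $L$ antennas, DoF $t+L$ is achievable with $\binom Kt\binom{K-t-1}{L-1}$ subpackets [3]. This DoF is optimal for uncoded placement and one-shot linear delivery [4].

*2) Subpacketization bottleneck:* Let $\alpha\le L$ be the multiplexing gain in use, and let $\phi=\gcd(K,t,\alpha)$. By grouping users, Lampiris and Elia [5] obtained $\binom{K/\alpha}{t/\alpha}$ when $\alpha$ divides $K$ and $t$. Mohajer and Bergel [6] obtained $\binom Kt$ when $t+1$ divides $t+\alpha$. Our starting point is the cyclic caching theorem of Salehi et al. [7], which gives $K(t+\alpha)/\phi^2$ for $t\le\alpha$. That paper leaves the regime $t>L$ to future work.

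*3) Placement delivery arrays:* Yang et al. [8] and Namboodiri et al. [9] introduced a common array description of these schemes. The construction of [8] needs $\frac{t+\alpha}{\gcd(\mu,\alpha)}\binom{K/\mu}{t/\mu}$ subpackets, where $\mu<\alpha$ is any common divisor of $K$ and $t$. That of [9] needs $K/\phi$ when $K=t+\alpha$, or when $t\le\alpha$ and $t+\alpha$ divides $K-t$.

Table I of [10] summarizes the known schemes. It includes a cyclic scheme of DoF $2\alpha$ that uses $K\alpha$ subpackets when $K-t$ is even. The construction in [10] itself trades some DoF for subpacketization $K$, while [11], [12] treat multi-antenna receivers. For fixed $t>\alpha$ and $K$ coprime to $t$, the known full-DoF schemes need order $K^t$ subpackets or more. We know of no earlier matching lower bound for general $\alpha\ge2$.

### B. Our Contribution

Theorem 1 determines the minimum subpacketization exactly, for each pair $t\le\alpha$ and all but finitely many $K$. The main construction keeps the cyclic placement and unicast signaling of [7], but organizes delivery around a sparse graph on the subpackets. Theorem 2 determines the order of the minimum for all $t$ and $\alpha$. In particular, for fixed gains, linear subpacketization at full DoF is possible if and only if $t\le\alpha$.

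We use two classical facts [13]. First, a network with integer capacities has an integer maximum flow. Second, the support of a doubly stochastic matrix contains a perfect matching. Rounding a fractional design by flows goes back at least to Baranyai [14], and matchings are used for delivery design in, e.g., [11].

### C. Structure and Notation

Section II gives the model, Section III the schemes, and Section IV the comparisons and exceptions. Section V concludes, and the longer proofs are in the appendices.

Users are identified with $\mathbb Z_K$. Throughout,
$$g=t+\alpha,\qquad e=\alpha-t,\qquad \beta=\frac{K-t}{g}.$$

## II. System Model

### A. Network Setup

A server with $L$ antennas and $N\ge K$ files serves $K$ single-antenna users, each with a cache of $M$ files. We assume that $t=KM/N$ is a positive integer, that $1\le\alpha\le L$, and that $K\ge g$. The channel vectors $\mathbf h_k\in\mathbb C^L$ are known and in general position.

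Each file $W$ is split into $F$ equal subpackets $W_i$. The users in a set $\mathcal T_i$ store subpacket $i$ of every file, and each user belongs to exactly $Z=Ft/K$ of these sets. User $k$ then requests a file $W(k)$.

### B. Building the Transmission Vectors

Delivery consists of $I$ transmissions. Transmission $s$ serves a nonempty set $\mathcal X_s$ of users and has the form
$$\mathbf x_s=\sum_{k\in\mathcal X_s}\mathbf v_{s,k}\,W_{i(s,k)}(k).$$
A *scheme* is a placement and a delivery with the following two properties.

- **(C1)** For each $k$, the map $s\mapsto i(s,k)$ is a bijection from the transmissions serving $k$ to the indices $i$ with $k\notin\mathcal T_i$.
- **(C2)** $|\mathcal X_s\setminus\mathcal T_{i(s,k)}|\le\alpha$ for all $k\in\mathcal X_s$.

By (C2), the beamformer $\mathbf v_{s,k}$ can null its stream at the at most $\alpha-1$ other served users who have not cached it. The remaining served users subtract it. Every user therefore decodes, and the DoF is $F(K-t)/I$.

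These schemes are exactly the arrays of [8], [9] for $\alpha$ antennas, and all our lower bounds refer to this class. Let $F^\star=F^\star(K,t,\alpha)$ be the least $F$ for which a scheme of DoF $g$ exists. The next lemma follows the counting arguments of [4], [8], [9].

**Lemma 1.** *Every scheme has DoF at most $g$. Equality holds if and only if*
$$|\mathcal T_i|=t,\qquad|\mathcal X_s|=g,\qquad\mathcal T_{i(s,k)}\subset\mathcal X_s\tag{1}$$
*for all $i$, $s$ and $k\in\mathcal X_s$. In that case $F$ is a multiple of*
$$F_0=\frac{K(t+\alpha)}{\gcd\big(K(t+\alpha),\ t(t+\alpha),\ K(K-t)\big)}.\tag{2}$$

*Proof.* By (C2), $|\mathcal X_s|\le|\mathcal T_{i(s,k)}|+\alpha$. The sets $\mathcal T_i$ have average size $t$, and $x\mapsto(K-x)/(x+\alpha)$ is strictly convex. Hence
$$I=\sum_s\sum_{k\in\mathcal X_s}\frac1{|\mathcal X_s|}\ge\sum_i\frac{K-|\mathcal T_i|}{|\mathcal T_i|+\alpha}\ge\frac{F(K-t)}g.$$
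Equality holds exactly when all $|\mathcal T_i|=t$ and all $|\mathcal X_s|=g$. Then (C2) is equivalent to the inclusion in (1).

The numbers $Z=Ft/K$ and $I=F\beta$ are both integers exactly when $Kg$ divides both $Ftg$ and $FK(K-t)$, that is, when $F_0\mid F$. ∎

## III. Coded Caching with Minimum Subpacketization

Our first theorem says that, in the regime of [7], the necessary condition $F_0\mid F$ is usually the only obstruction.

**Theorem 1.** *Let $t\le\alpha\le L$ and $K\ge t+\alpha$. The sum DoF $t+\alpha$ is achievable with subpacketization $F_0$, and $F^\star=F_0$, in each of the following cases:*

1. $\alpha\ge3t$;
2. $\alpha=t$;
3. $\alpha>t$ *and* $K\ge t+(t+\alpha)\left\lceil\frac{t+\alpha}{\alpha-t}\right\rceil$;
4. $t+\alpha$ *divides* $K-t$.

*Proof.* Lemma 1 gives $F^\star\ge F_0$. We construct schemes with $F=F_0$ satisfying (C1) and (1). Section III-B covers case 3, case 4 with $\alpha>t$, and case 1 with $K>2\alpha$. Section III-C covers the rest of case 1, and Section III-D covers $\alpha=t$. ∎

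**Remark 1.** The denominator in (2) is a multiple of $\phi^2$, so $F_0$ always divides the subpacketization of [7]. When $\phi=1$, the saving is the factor $\gcd(K,t)\cdot\gcd(g,K(K-t))$. For example, at $(K,t,\alpha)=(100,4,21)$ we need 25 subpackets, against 2500 in [7] and 625 in [8].

### A. Cache Placement

Take $F=F_0$, so that $Z=Ft/K$ and $F\beta$ are integers. Set
$$\mathcal T_i=\{it,\ it+1,\ \dots,\ it+t-1\}\pmod K,\qquad i\in\mathbb Z_F.\tag{3}$$
These intervals wind around $\mathbb Z_K$ exactly $Z$ times, so every user stores $Z$ subpackets of each file.

### B. Content Delivery

Assume $e\ge1$. The transmissions are the edges of a graph on $\mathbb Z_F$. The edge $\{i,j\}$ sends subpacket $j$ to the users in $\mathcal T_i$ and subpacket $i$ to the users in $\mathcal T_j$. This serves $2t$ users and leaves $e$ places, which the following lemma fills.

**Lemma 2.** *Suppose a simple graph on $\mathbb Z_F$ has the following properties.*

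*(a) For every $i$, the set $\mathcal T_i$ and the sets $\mathcal T_j$ of the neighbors $j$ of $i$ are pairwise disjoint. The set $\mathcal E_i$ of users outside all of them has at least $e$ elements.*

*(b) There are real numbers $u_{s,i}\ge0$, one for each edge $s$ and endpoint $i$, with*
$$\sum_{i\in s}u_{s,i}=e,\qquad\sum_{s\ni i}u_{s,i}=|\mathcal E_i|.$$

*Then there is a scheme with DoF $g$ and subpacketization $F$.*

*Proof.* The edges at $i$ already deliver subpacket $i$ exactly once to each user outside $\mathcal T_i\cup\mathcal E_i$. It remains to assign each pair $(i,k)$ with $k\in\mathcal E_i$ to an edge at $i$, so that every edge receives $e$ pairs with distinct users.

Form the network
$$\text{source}\xrightarrow{\,1\,}(i,k)\xrightarrow{\,1\,}(s,k)\xrightarrow{\,1\,}s\xrightarrow{\,e\,}\text{sink},$$
where $k\in\mathcal E_i$, $i\in s$, and the labels are capacities. Send $u_{s,i}/|\mathcal E_i|$ units along each such path. By (b), this saturates all source and sink arcs. By (a), the flow through $(s,k)$ is at most $\sum_{i\in s}u_{s,i}/e=1$, so the flow is feasible.

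An integer flow of the same value gives the required assignment. A user assigned to $s=\{i,j\}$ lies outside $\mathcal T_i\cup\mathcal T_j$. Thus $s$ serves $2t+e=g$ distinct users, and (1) holds. ∎

If $\beta$ is an integer, join every $i$ to $i+1,\dots,i+\beta$. We have $(2\beta+1)t\le K\le Ft$, so the graph is simple and the sets in (a) are disjoint. Moreover, $|\mathcal E_i|=\beta e\ge e$, and $u_{s,i}=e/2$ satisfies (b). This proves case 4 for $\alpha>t$.

In general, write $\beta=p+\theta$ with $p=\lfloor\beta\rfloor$. Let $\Gamma$ join every $i$ to $i+2,\dots,i+p+1$, and also to $i+1$ whenever
$$\chi_i:=\lfloor(i+1)\theta\rfloor-\lfloor i\theta\rfloor=1.$$
This is well defined on $\mathbb Z_F$ because $F\theta$ is an integer. The following lemma is proved in Appendix A.

**Lemma 3.** *Let $p\ge1$ and $R=2\max(1,p-1)$. The graph $\Gamma$ satisfies the hypotheses of Lemma 2 if*
$$Re\ge g,\qquad(2p+3)t\le K,\qquad K-t-\lceil2\beta\rceil t\ge e.\tag{4}$$

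The hypothesis of case 3 is equivalent to $pe\ge g$. It forces $p\ge2$, so $Re\ge pe\ge g$. Also,
$$K-(2p+3)t\ge pg-(2p+2)t=pe-2t\ge e,$$
which gives the other two conditions in (4).

Now let $\alpha\ge3t$ and $K>2\alpha$. Then $2e\ge g$ and $p\ge1$. If $p\ge2$, we are in case 3. If $p=1$, the first two conditions in (4) hold because $R=2$ and $K>6t$. For the third there are two possibilities:

- If $\beta\le3/2$, we use $K-4t>2\alpha-4t\ge e$.
- If $\beta>3/2$, then $K-t>3g/2\ge g+2t$, so $K-5t>e$.

**Example 1.** Let $(K,t,\alpha)=(10,1,4)$. Then $F_0=10$, $\mathcal T_i=\{i\}$ and $\theta=4/5$. The table gives nine transmissions, where $i\to\mathcal S$ means that subpacket $i$ is also sent to the users in $\mathcal S$.

| Edge | Additional deliveries |
|---|---|
| $\{0,2\}$ | $0\to\{1,3,4\}$ |
| $\{1,3\}$ | $1\to\{0,4,5\}$ |
| $\{2,4\}$ | $2\to\{8,9\}$, $4\to\{0\}$ |
| $\{3,5\}$ | $5\to\{0,1,2\}$ |
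| $\{4,6\}$ | $6\to\{1,2,3\}$ |
| $\{1,2\}$ | $2\to\{5,6,7\}$ |
| $\{2,3\}$ | $3\to\{6,7,8\}$ |
| $\{3,4\}$ | $3\to\{9,0\}$, $4\to\{1\}$ |
| $\{4,5\}$ | $4\to\{7,8,9\}$ |

Adding 5 modulo 10 to every entry gives the other nine. For this network, cyclic caching uses 50 subpackets and 90 transmissions.

### C. Networks with Few Users

Let $\alpha\ge3t$ and $K\le2\alpha$. Put $F=F_0$, $I=F\beta$ and $n=F-Z$, and view the users as the integer points of the circle $\mathbb R/K\mathbb Z$. In place of (3), let $\mathcal T_i$ and $\mathcal X_s$ consist of the users in the arcs
$$[\,iK/F,\ iK/F+t\,)\qquad\text{and}\qquad[\,sK/I,\ sK/I+g\,),$$
respectively, for $i\in\mathbb Z_F$ and $s\in\mathbb Z_I$. These sets have sizes $t$ and $g$. Since $t=ZK/F$ and $g=nK/I$, each user lies in $Z$ cache arcs and $n$ transmission arcs.

Fix a user and move it to the origin. The transmission arcs containing it and the cache arcs avoiding it are
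$$[-xg,\ (1-x)g)\qquad\text{and}\qquad[-t-y(K-t),\ -y(K-t)),$$
where each of $x$ and $y$ runs over the points in $[0,1)$ of some coset of $\frac1n\mathbb Z$. We must match them so that each transmission arc contains its cache arc.

Let $\eta=\alpha/\max(g,K-t)$. We claim that $2\eta-1\ge1/n$. Note that $n=Z(K-t)/t\ge(K-t)/t\ge3$. If the maximum is $g$, then $2\eta-1=e/g\ge1/2$. Otherwise,
$$2\eta-1=\frac{2\alpha-K+t}{K-t}\ge\frac t{K-t}\ge\frac1n.$$

We can therefore choose $\tau\in[1-\eta,\eta]$ such that $y=x-\tau\pmod1$ matches the two cosets. There are two cases.

- If $x\ge\tau$, containment follows from $t+(x-\tau)(K-t)\le xg$. At $x=\tau$ this reads $t\le\tau g$, and at $x=1$ it reads $(1-\tau)(K-t)\le\alpha$.
- If $x<\tau$, translate the cache arc by $K$. Containment follows from $t+(\tau-x)(K-t)\le(1-x)g$. At $x=\tau$ this reads $t\le(1-\tau)g$, and at $x=0$ it reads $\tau(K-t)\le\alpha$.

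All four endpoint inequalities follow from $1-\eta\le\tau\le\eta$. Both conditions are affine in $x$, so they hold throughout. This completes case 1.

### D. Equal Caching and Multiplexing Gains

Let $\alpha=t$. As in [5], [7], replacing each user by $\phi$ users with the same cache multiplies $K$, $t$ and $\alpha$ by $\phi$ and preserves $F$. It also preserves $F_0$, so we may assume $\gcd(K,t)=1$. Then $F_0=2Kt/\gcd(2t,K(K-t))$, which is $Kt$ for odd $t$ and $2Kt$ for even $t$.

Suppose $t$ is odd. Under (3), each interval $\mathcal A_y=[y,y+t)$ of $\mathbb Z_K$ is the cache set of $t$ subpackets. For every unordered pair of distinct intervals $\mathcal A,\mathcal B$, perform one *exchange*: each user in $\mathcal A\setminus\mathcal B$ gets a new subpacket cached by $\mathcal B$, and vice versa. A user outside $\mathcal B$ lies in $t$ intervals, so it receives all $t$ subpackets of $\mathcal B$.

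An exchange between disjoint intervals is a transmission satisfying (1). Since $K\ge2t$, every other pair is uniquely of the form $\{\mathcal A_y,\mathcal A_{y+x}\}$ with $1\le x<t$. Call its exchange $(y,x)$. It serves
$$[y,\ y+x)\ \cup\ [y+t,\ y+t+x).$$
For $x<t/2$, merge $(y,x)$ with $(y+x,t-x)$. This uses every remaining exchange once. The two served sets partition $[y,y+2t)$, which contains all the intervals involved, so (1) holds.

For even $t$, perform every exchange twice. For all $1\le x<t$, merge the first copy of $(y,x)$ with the second copy of $(y+x,t-x)$. This completes the proof of Theorem 1.

### E. Extension to Arbitrary Caching Gains

We now drop the assumption $t\le\alpha$.

**Theorem 2.** *Let $t,\alpha\ge1$, $m=\lceil t/\alpha\rceil$ and $K\ge(m+1)\alpha$. Then*
$$t^{-m(m+1)/2}\left(\frac{K-t}{t+\alpha}\right)^{m}\ \le\ F^\star\ \le\ D\,\alpha(t+\alpha)\prod_{j=0}^{m-1}\left(\frac K\alpha-j\right),$$
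*where $D$ depends only on $t$, $\alpha$ and $K\bmod\alpha$, and $D=1$ if $\alpha\mid K$. In particular, $F^\star=\Theta(K^{\lceil t/\alpha\rceil})$ for fixed $t$ and $\alpha$.*

*Proof.* Appendix B gives the scheme and the value of $D$. Appendix C gives the lower bound. ∎

## IV. Complexity and Performance Analysis

### A. Complexity Analysis

A scheme of DoF $g$ has $I=F\beta$ transmissions, so minimizing $F$ also minimizes their number. In the table, "best earlier" is the least value given by the formulas of Section I-A.

| $(K,t,\alpha)$ | Case | Cyclic caching [7] | Best earlier | $F^\star$ | $I$ |
|---|---|---|---|---|---|
| $(100,4,21)$ | 1 | 2500 | 625 | **25** | 96 |
| $(100,3,22)$ | 1 | 2500 | 2500 | **100** | 388 |
| $(100,15,15)$ | 2 | 120 | 120 | **60** | 170 |
| $(100,4,11)$ | 3 | 1500 | 375 | **25** | 160 |
| $(100,7,14)$ | 3 | 2100 | 2100 | **700** | 3100 |
| $(60,10,15)$ | 4 | 60 | 12 | **6** | 12 |

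For $t>\alpha$, Theorem 2 shows that the exponent of [5] is optimal, and it attains the optimal exponent without divisibility assumptions. At $(100,7,4)$, it uses 26,400 subpackets, whereas [8] uses about $1.8\times10^{11}$.

In all our schemes, a transmission consists of $g$ unicast streams, each suppressed at $\alpha-1$ users. The beamformer design problem thus has the same form as in [7]. We make no claim here about finite-SNR rates.

### B. Exceptional Parameters

The identity $F^\star=F_0$ does not hold for all $t\le\alpha$.

**Proposition 1.** *Let $t<\alpha<2t$ and $K=qt$, where $q\ge3$, $g\mid q(q-1)t$ and $(q-2)e<t$. Then $F_0=q$ and $F^\star\ge2q$.*

*Proof.* The integrality conditions in Lemma 1 give $F_0=q$. Suppose a scheme of DoF $g$ has $F=q$. Then $Z=1$, so the sets $\mathcal T_i$ partition the users.

By (1), each $\mathcal X_s$ contains some $\mathcal T_i$. The users of $\mathcal T_i$ must receive a different subpacket, so $\mathcal X_s$ contains a second set $\mathcal T_j$. It contains no third because $g<3t$. Hence $s$ carries only subpackets $i$ and $j$, and every user of $\mathcal T_i$ receives $j$. By (C1), no pair $\{i,j\}$ occurs twice.

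Since $I=q(q-1)t/g<\binom q2$, some pair $\{i,j\}$ does not occur. Subpacket $j$ then appears in at most $q-2$ transmissions, each serving at most $e$ users of $\mathcal T_i$. This forces $t\le(q-2)e$, a contradiction. Lemma 1 now gives $F^\star\ge2q$. ∎

One instance is $(K,t,\alpha)=(20,5,7)$. An infinite family is given by $q\equiv1\pmod6$, $q\ge7$, $t=(3q-1)/2$ and $\alpha=t+1$. There $K=t(2t+1)/3$, while case 3 starts at $t+(2t+1)^2$. Along this family, our threshold is tight within a factor tending to 6.

## V. Conclusion and Future Work

For $t\le\alpha$, we found the exact minimum subpacketization at DoF $t+\alpha$, except for finitely many $K$ for each pair with $t<\alpha<3t$. For all $t$ and $\alpha$, we found its order of growth in $K$. The exact value in the remaining small networks is open, as is the leading constant for $t>\alpha$. It is also open whether coded placement or decoding across transmissions can do better.

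## Appendix

### A. Proof of Lemma 3

Since $(2p+3)t\le K\le Ft$, the graph $\Gamma$ is simple, and the sets $\mathcal T_{i+j}$ with $|j|\le p+1$ are pairwise disjoint.

Let $\psi_i=i\theta-\lfloor i\theta\rfloor-\frac12$, which is $F$-periodic. Then $\chi_i=\theta+\psi_i-\psi_{i+1}$, so vertex $i$ has degree
$$d_i=2p+\chi_{i-1}+\chi_i=2\beta-(\psi_{i+1}-\psi_{i-1}).\tag{5}$$
Thus $|d_i-2\beta|<1$, and $d_i\in\{\lfloor2\beta\rfloor,\lceil2\beta\rceil\}$. By (4), $|\mathcal E_i|=K-t-td_i\ge e$. This proves (a).

For (b), we perturb the equal split $e/2$. For $2\le j\le p+1$, let $a_j$ be the indicator of $j\ne3$, and $a'_j$ the indicator of $j\le p-1$. Define $f_{i,1}=0$ and
$$f_{i,j}=a_j(\psi_{i+1}+\psi_{i+j-1})-a'_j(\psi_{i-1}+\psi_{i+j+1}).$$
Then $|f_{i,j}|\le1$. If at most one coefficient is nonzero, this follows from $|\psi_i|\le\frac12$. If both are nonzero, (5) gives $f_{i,j}=d_{i+j}-d_i$.

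Fix $i$ and write $\Delta_l=\psi_{i+l}-\psi_{i-l}$. We have
$$\sum_{j=2}^{p+1}(f_{i,j}-f_{i-j,j})=\sum_{j=2}^{p+1}\Big[a_j(\Delta_1+\Delta_{j-1})+a'_j(\Delta_1-\Delta_{j+1})\Big]=R\Delta_1.\tag{6}$$
Indeed, the $a_2$ term is $2\Delta_1$. The other nonzero terms pair up as $a_{l+1}$ and $a'_{l-1}$ for $3\le l\le p$, and each pair sums to $2\Delta_1$.

For an edge $s=\{i,i+j\}$ with $1\le j\le p+1$, set
$$u_{s,i}=\frac e2+\frac g{2R}f_{i,j},\qquad u_{s,i+j}=\frac e2-\frac g{2R}f_{i,j}.$$
These numbers sum to $e$, and they are nonnegative because $Re\ge g$. By (5) and (6),
$$\sum_{s\ni i}u_{s,i}=\frac e2d_i+\frac g2(2\beta-d_i)=K-t-td_i=|\mathcal E_i|.\qquad∎$$

### B. The Scheme for Theorem 2

Write $t=(m-1)\alpha+r$ with $1\le r\le\alpha$. We start from the user groups of [5] and account for the remainders of both $K$ and $t$ modulo $\alpha$.

*1) Blocks and weights:* If $\alpha\mid K$, let $b=0$. Otherwise, choose $b\equiv K\pmod\alpha$ with $(m+1)\alpha\le b<(m+2)\alpha$. Set aside $b$ users as a *reserve*, and split the others into groups of size $\alpha$.

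A *block* is either a group or any $\alpha$-subset of the reserve. Order each block cyclically. Its $\alpha$ *windows* are its runs of $r$ consecutive users, distinguished by their starting points. Each user of a block lies in $r$ windows.

Consider a tuple $\mathbf G$ of at most $m+1$ blocks. If two of them intersect, set $w(\mathbf G)=0$. Otherwise, let $z$ be the number of them in the reserve, and set
$$w(\mathbf G)=\prod_{i=z}^{m}\binom{b-i\alpha-1}{\alpha-1}\quad\text{if }b>0,\qquad w(\mathbf G)=1\quad\text{if }b=0.$$
Let $D$ be the weight of the empty tuple. The weights are integers and do not depend on the order of the blocks. If $\mathbf G$ consists of $j\le m$ disjoint blocks and $k$ lies in none of them, then
$$\sum_{G\ni k}w(\mathbf G,G)=w(\mathbf G),\qquad\sum_Gw(\mathbf G,G)=\Big(\frac K\alpha-j\Big)w(\mathbf G).\tag{7}$$
The first identity holds because the number of available blocks containing $k$ is $1$ for a grouped user and $\binom{b-z\alpha-1}{\alpha-1}$ for a reserve user. Summing it over $k$ gives the second.

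Below, $\mathbf A$ denotes an $(m-1)$-tuple of disjoint blocks. By (7), the matrix with entries $w(\mathbf A,G,G')/(K/\alpha-m)$ has integer row sums $w(\mathbf A,G)$ and column sums $w(\mathbf A,G')$. Since $K/\alpha-m\ge1$, flow integrality gives an integer matrix $\sigma_{\mathbf A}$ with the same row and column sums such that
$$0\le\sigma_{\mathbf A}(G,G')\le w(\mathbf A,G,G').\tag{8}$$

*2) Cache placement:* A *label* is a triple $(\mathbf A,G,Q)$, where $G$ is a block disjoint from those of $\mathbf A$, and $Q$ is a window of $G$. Create $g\,w(\mathbf A,G)$ subpackets with this label, and store them at the $t$ users of $\mathbf A$ and $Q$. By (7),
$$F=D\alpha g\prod_{j=0}^{m-1}\Big(\frac K\alpha-j\Big).$$
By symmetry and (7), the $m$-tuples having user $k$ in a specified position have total weight $D\prod_{j=1}^{m-1}(K/\alpha-j)$. This does not depend on $k$, so all caches have the same size $Ft/K$.

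*3) Delivery phase:* Let $Q'$ be a window of $G'$. A transmission of type $(\mathbf A,G,G',Q')$ serves the $g$ users of $\mathbf A$, $G$ and $Q'$. For each type, create

- $\alpha\,w(\mathbf A,G,G')$ *main* transmissions, and
- $(\alpha-r)\,\sigma_{\mathbf A}(G,G')$ *extra* transmissions.

Fix a user $k$. A label $(\mathbf A,G,Q)$ not stored by $k$ is *far* if $k\notin G$, and *near* if $k\in G\setminus Q$. Give each transmission serving $k$ unit mass. We distribute this mass among labels not stored by $k$ whose cache sets lie inside the served set. If $r=\alpha$, there are no extra transmissions or near labels, and the operations involving them are omitted.

*Step 1.* Suppose $k$ lies in the $j$-th block $B$ of $(\mathbf A,G)$, where $1\le j\le m$. Swap positions $j$ and $m$ to obtain $(\mathbf A',B)$. For each $j$, this swap is a weight-preserving bijection onto the tuples with $k$ in the last block.

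Assign the main transmissions of type $(\mathbf A,G,G',Q')$ to the far label $(\mathbf A',G',Q')$. For each $j$, that label receives
$$\sum_{B\ni k}\alpha\,w(\mathbf A',B,G')=\alpha\,w(\mathbf A',G').$$
There are $\alpha(\alpha-r)w(\mathbf A,G)$ extra transmissions beginning with $(\mathbf A,G)$. Spread them equally over the $\alpha-r$ near labels $(\mathbf A',B,Q)$, so that each receives $\alpha\,w(\mathbf A',B)$.

Summing over $j$, every far or near label $(\mathbf A,G,Q)$ now has mass $m\alpha\,w(\mathbf A,G)$.

*Step 2.* Suppose $k\in Q'$. Spread each transmission of type $(\mathbf A,G,G',Q')$ equally over the $\alpha$ far labels $(\mathbf A,G,Q)$. With $c=r(\alpha-r)/\alpha$, each far label gains
$$r\,w(\mathbf A,G)+c\sum_{G'\ni k}\sigma_{\mathbf A}(G,G').\tag{9}$$

*Step 3.* We move the second term of (9) to the near labels. Take a far label $(\mathbf A,G,Q)$ and a block $G'\ni k$. Step 1, with $j=m$, gave this label mass $\alpha\,w(\mathbf A,G',G)$ from the main transmissions of type $(\mathbf A,G',G,Q)$.

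By (8) and $c\le\alpha$, we can withdraw $c\,\sigma_{\mathbf A}(G,G')$ of that mass. Spread it equally over the $\alpha-r$ near labels $(\mathbf A,G',Q'')$. This is allowed because those transmissions serve all of $\mathbf A$ and $G'$. Summing over $G$ and its $\alpha$ windows, each near label gains
$$\frac{\alpha c}{\alpha-r}\sum_G\sigma_{\mathbf A}(G,G')=r\,w(\mathbf A,G').$$

Every label $(\mathbf A,G,Q)$ not stored by $k$ now has mass $(m\alpha+r)w(\mathbf A,G)=g\,w(\mathbf A,G)$, which is its number of subpackets. Splitting the mass equally among these subpackets gives a doubly stochastic matrix between the transmissions serving $k$ and the subpackets missing at $k$. A perfect matching in its support defines $i(s,k)$. Doing this for every $k$ gives (C1) and (1). ∎

### C. The Lower Bound in Theorem 2

Consider any scheme of DoF $g$, so that (1) holds and $I/F=\beta$. In each transmission $s$, select users $k_0,\dots,k_m$ in turn, writing $i_j=i(s,k_j)$, such that
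$$k_j\in\mathcal X_s\cap\mathcal T_{i_0}\cap\dots\cap\mathcal T_{i_{j-1}}.$$
By (C2), this intersection has at least $g-j\alpha\ge g-m\alpha\ge1$ elements, so the selection is possible. (The greedy selection is modeled on the one used for locally recoverable codes [15].)

Now choose $s$ uniformly at random, and let $H$ denote entropy. By (C1), the pair $(i_j,k_j)$ determines $s$. Given $i_j$, each of $k_{j+1},\dots,k_m$ lies in the $t$-element set $\mathcal T_{i_j}$. Hence, for $0\le j\le m$,
$$H(i_j,k_j,\dots,k_m)=\log I,\qquad H(i_j,k_{j+1},\dots,k_m)\le\log F+(m-j)\log t.\tag{10}$$
Subtracting, and then dropping the conditioning on $i_j$, gives
$$H(k_j\mid k_{j+1},\dots,k_m)\ge\log\beta-(m-j)\log t.$$
Sum this over $1\le j\le m$, and use the second part of (10) with $j=0$:
$$m\log\beta-\binom m2\log t\ \le\ H(k_1,\dots,k_m)\ \le\ \log F+m\log t.$$
Therefore $F\ge\beta^m\,t^{-m(m+1)/2}$. ∎
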